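\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\Large\bf Critical Hardy--Sobolev Inequalities with Both Constants Sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every convex or mean convex domain of $\R^n$, $n\ge3$, the $L^p$ Hardy inequality with best constant can be improved by adding the critical Sobolev term with the best Sobolev constant of $\R^n$, provided that $\sqrt n+1\le p<n$. For $p\le\sqrt n$ this is false in every domain, and in high dimensions we locate the transition up to an error which is exponentially small in $\sqrt n$. In general smooth bounded domains the two sharp constants persist once an $L^p$ term is added. The proof uses optimal transport.
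\end{abstract}

\section{Introduction}

Let $\Om\subsetneq\R^n$ be a domain, let $d(x)$ be the distance from $x$ to $\partial\Om$, and for $1<p<n$ put $p^*=\frac{np}{n-p}$. Following \cite{BFT}, we consider the condition
\begin{equation}\tag{C}
-\Delta d\ge0\quad\mbox{in }\Om,\mbox{ in the sense of distributions.}
\end{equation}
Every convex domain satisfies (C). A $C^2$ domain satisfies it exactly when its boundary has nonnegative mean curvature \cite{LLL}.

If (C) holds, the energy of a function $u\in C_0^\infty(\Om)$ has two classical lower bounds,
\begin{equation}\label{two}
\int_\Om|\nabla u|^pdx\ge\Big(\frac{p-1}{p}\Big)^p\int_\Om\frac{|u|^p}{d^p}dx,
\qquad
\int_\Om|\nabla u|^pdx\ge S_{n,p}\Big(\int_\Om|u|^{p^*}dx\Big)^{\frac p{p^*}}.
\end{equation}
Here $S_{n,p}$ is the best Sobolev constant of $\R^n$, computed by Aubin and Talenti \cite{A,Ta}. It is optimal in every domain. The Hardy constant is optimal in convex domains and in $C^2$ domains \cite{MMP}.

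Our main result says that the two right hand sides in (\ref{two}) can be added, with no loss in either constant.

\begin{theorem}\label{main}
Let $n\ge3$ and $\sqrt n+1\le p<n$.\\
(i) If $\Om$ satisfies {\rm(C)}, then for all $u\in C_0^\infty(\Om)$,
\begin{equation}\label{HS}
\int_\Om|\nabla u|^pdx-\Big(\frac{p-1}{p}\Big)^p\int_\Om\frac{|u|^p}{d^p}dx
\ge S_{n,p}\Big(\int_\Om|u|^{p^*}dx\Big)^{\frac p{p^*}}.
\end{equation}
(ii) There is a constant $M=M(n,p)$ with the following property. If $\Delta d\le c_0$ in $\Om$ in the sense of distributions, for some $c_0>0$, then for all $u\in C_0^\infty(\Om)$,
\begin{equation}\label{HSM}
\int_\Om|\nabla u|^pdx-\Big(\frac{p-1}{p}\Big)^p\int_\Om\frac{|u|^p}{d^p}dx+Mc_0^p\int_\Om|u|^pdx
\ge S_{n,p}\Big(\int_\Om|u|^{p^*}dx\Big)^{\frac p{p^*}}.
\end{equation}
\end{theorem}

The domain need not be smooth or bounded. Part (ii) applies to all bounded $C^2$ domains. Indeed, if $\Om$ has an exterior ball of radius $r_0$ at every boundary point, then $d+r_0$ is the infimum of the distances to the centers of these balls, and so $\Delta d\le(n-1)/r_0$.

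A lower bound on $p$ is necessary, and the true threshold is very close to $\sqrt n$.

\begin{theorem}\label{range}
(i) There is an absolute constant $n_0$ such that for $n\ge n_0$ both parts of Theorem \ref{main} hold for all $p<n$ with $p^2\ge n+2^{-\sqrt n/5}$.\\
(ii) For every $n\ge3$ there is $\tau_n>0$ such that, if $p>1$ and $p^2\le n+\tau_n$, then (\ref{HS}) fails in every domain.
\end{theorem}

In particular, if $n\ge n_0$ and $p<n$ is an integer, then (\ref{HS}) holds in a domain satisfying (C) if and only if $n<p^2$.

With some positive constant in place of $S_{n,p}$, inequality (\ref{HS}) is due to Maz'ya \cite{M} for the half-space and $p=2$. Filippas, Maz'ya and Tertikas \cite{FMT} proved the corresponding versions of (\ref{HS}) and (\ref{HSM}) for bounded $C^2$ domains and $2\le p<n$, with a constant in (\ref{HS}) that depends on $\Om$. Their theorem is our starting point. The additional $L^p$ term goes back to Brezis and Marcus \cite{BM}. Frank and Loss \cite{FL} showed that for convex domains the constant can be taken independent of $\Om$, and Banerjee, Kijaczko and Sahu \cite{BKS} recently extended this to $1<p<2$.

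As far as we know, the only value of the best constant in the literature is that of Benguria, Frank and Loss \cite{BFL}; see the account in \cite{BKS}. They proved (\ref{HS}) for $n=3$, $p=2$, in the half-space and in the ball, by means of an explicit Green function and conformal invariance. For $p=2$ and $n\ge4$ the half-space constant is smaller than $S_{n,2}$ and is attained \cite{TT}. Whether all convex domains have the same best constant as the half-space was asked for $p=2$ in \cite{TT,BFL,FL}. Theorem \ref{main} answers the $L^p$ form of this question positively for $\sqrt n+1\le p<n$, in the larger class (C), and identifies the constant. It is new even for the half-space.

We stress that our positive results do not include $p=2$. For $n<n_0$ we do not locate the threshold inside the interval $(\sqrt n,\sqrt n+1]$, and we do not treat the surfaces of higher co-dimension considered in \cite{FMT}.

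The proof builds on the mass transportation proof of the sharp Sobolev inequality by Cordero-Erausquin, Nazaret and Villani \cite{CNV}. There one integrates the divergence of a power of $u$ times the Brenier map $T$. The Hardy inequality is obtained in the same way from the field $-u^pd^{1-p}\nabla d$, see \cite{BFT}. Adding the two fields produces a cross term which has no sign. The new step is to combine them with coefficients that depend on the ratio of their lengths. This reduces (\ref{HS}) to a differential inequality for two functions of one variable, in which $\Om$ no longer appears.

The role of the dimension $n=p^2$ is familiar from the Brezis--Nirenberg problem \cite{BN,GV}, and Theorem \ref{range}(ii) follows from the test function argument of these papers. For other remainder terms in the sharp Sobolev inequality see \cite{BL,EPT,MV}. Poincar\'e--Sobolev inequalities with two sharp constants are known in hyperbolic space \cite{N,DGLL}. They are proved by rearrangement, and they correspond to the half-space case of (\ref{HS}) only when $p=2$.

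In section 2 we carry out the reduction to one variable. In section 3 we solve the resulting differential inequality and prove Theorem \ref{main}. Section 4 deals with exponents near $\sqrt n$ and contains the proof of Theorem \ref{range}.

\section{A transport inequality involving the distance function}

Let $2<p<n$. We use throughout the notation
\[
\e=\frac1{p-1},\quad q=\frac p{p-1}=1+\e,\quad H=q^{-p},\quad
\sigma=\frac{p-1}{n-1},\quad\rho=1-\sigma,\quad\gamma=\frac\rho\sigma=\frac{n-p}{p-1}.
\]
Thus $H$ is the Hardy constant, and $\sigma\e=\frac1{n-1}$. For a function $v$ of $t>0$ we write
\[
\dot v=tv',\qquad\hat v=v-\dot v,\qquad\tilde v=v-\sigma\dot v=\hat v+\rho\dot v .
\]
For $P,h>0$ we set
\[
\Lambda(P,h)=\frac{n(P^{n-1}h)^{1/n}-1}{n-1}.
\]

Let $P(t)$ and $a(t)$ be continuous on $(0,\infty)$ and piecewise $C^1$, with finitely many break points. At a break point we use right derivatives. For $t>0$ and $c\in[-1,1]$ define
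\[
w=\dot a-a,\qquad h=\hat P+cw-\frac{(1-c^2)w^2}{4P},\qquad
R=\big(\tilde P^2-2c\tilde P\tilde a+\tilde a^2\big)^{1/2},
\]
\begin{equation}\label{E}
E(t,c)=\Lambda(P,h)-R^q+q\rho\,t^\e(\dot a-c\dot P)-\e t^q .
\end{equation}
We call the pair $(P,a)$ {\em admissible} if there are constants $C,\kappa>0$ such that for all $t$ and $c$:
\begin{itemize}
\item[(A1)] $P\ge1$, $a\ge0$ and $P^{n-1}h\ge1$;
\item[(A2)] $P-1$, $a$, $|\dot P|$ and $|\dot a|$ are at most $Ct$, and $\dot P/t\to0$, $\rho\dot a/t\to1$ as $t\to\infty$;
\item[(A3)] $E(t,c)\ge\kappa\min\{t^q,1\}$.
\end{itemize}

We shall show that the existence of an admissible pair implies (\ref{HS}) and (\ref{HSM}). Let
\[
U(y)=(1+|y|^q)^{-\frac{n-p}p},\qquad G(y)=\sigma\gamma^p(n+|y|^q).
\]
The function $U$ is an extremal of the Sobolev inequality \cite{A,Ta}, and $|\nabla U|^p=\gamma^p|y|^qU^{p^*}$. Integrating $\dv\big(y(1+|y|^q)^{1-n}\big)$ over $\R^n$ gives $n\int U^{p^*}dy=\gamma\int|y|^qU^{p^*}dy$. Since $\sigma(\gamma+1)=1$, it follows that
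\begin{equation}\label{GU}
\int_{\R^n}G\,U^{p^*}dy=\int_{\R^n}|\nabla U|^pdy=S_{n,p}\|U\|_{L^{p^*}}^p .
\end{equation}

For (\ref{HSM}) we need a small perturbation of the distance. Given a continuous function $b\ge0$ on $[0,\infty)$, we put
\[
D(x)=d(x)+\int_0^{d(x)}b(\tau)\,d\tau,\qquad\nu=\nabla d .
\]
Then $|\nu|=1$ and $\nabla D=(1+b(d))\nu$ almost everywhere. For (\ref{HS}) only $b=0$ is used.

We begin with a pointwise estimate.

\begin{lemma}\label{point}
Let $(P,a)$ be admissible and let $V\subset\Om$ be open. Suppose that $u\in C^1(V)$ is positive, that $T=\nabla\varphi$ with $\varphi\in C^2(V)$ does not vanish, and that the Hessian $J=\nabla^2\varphi$ is positive definite and satisfies
\begin{equation}\label{MA}
\det J\ge u^{p^*}(1+|T|^q)^n .
\end{equation}
With $s=p/\rho$, define
\[
e=\frac T{|T|},\qquad c=e\cdot\nu,\qquad\eta=\gamma^{p-1}u^{s-1}|T|,\qquad t=\frac1\eta\Big(\frac u{qD}\Big)^{p-1},
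\]
\[
Y=\dv\big(\rho u\eta P(t)\,e\big)-\nu\cdot\nabla\big(\rho u\eta\,a(t)\big).
\]
Then almost everywhere in $V$,
\begin{equation}\label{pw}
|\nabla u|^p+Y\ge u^{p^*}G(T)+H\frac{u^p}{D^p}
+\eta^q\Big[(p-1)E(t,c)+p\rho\,b(d)\,t^\e(\dot a-c\dot P)\Big].
\end{equation}
\end{lemma}

{\em Proof:} Since $(s-1)q=s+p^*/n=p^*$ and $\rho=\sigma\gamma$, we have
\begin{equation}\label{id}
\eta^q=\gamma^pu^{p^*}|T|^q,\qquad\eta^qt^q=H\frac{u^p}{D^p},\qquad
\frac{u\eta}D=q\eta^qt^\e,\qquad\frac{\rho u\eta}{|T|}\,u^{p^*/n}=\sigma\gamma^pu^{p^*}.
\end{equation}
Also $s-p=\sigma s$, so that
\[
\nabla\log(u\eta)=s\frac{\nabla u}u+\frac{Je}{|T|},\qquad
\nabla\log t=-\sigma s\frac{\nabla u}u-\frac{Je}{|T|}-(p-1)\frac{1+b(d)}D\,\nu,
\]
and $\dv e=(\tr J-Je\cdot e)/|T|$. The function $t$ is locally Lipschitz and $\nabla t=0$ almost everywhere on each of its level sets. Hence the break points do not affect the chain rule.

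Write $f=Pe-a\nu$, and let $\dot f$, $\hat f$, $\tilde f$ be obtained by applying the corresponding operation to $P$ and $a$. Then
\begin{align}
Y&=\rho u\eta\big(f\cdot\nabla\log(u\eta)+\dot f\cdot\nabla\log t+P\dv e\big)\nonumber\\
&=p\eta\,\tilde f\cdot\nabla u+\frac{\rho u\eta}{|T|}\tr(NJ)+p\rho\,(1+b(d))\,\eta^qt^\e(\dot a-c\dot P),\label{Y}
\end{align}
where $N=P(I-e\otimes e)+\frac12(e\otimes\hat f+\hat f\otimes e)$.

Since $|\tilde f|=R$, Young's inequality gives
\begin{equation}\label{Y1}
p\eta\,\tilde f\cdot\nabla u\ge-|\nabla u|^p-(p-1)\eta^qR^q .
\end{equation}
For the middle term note that $\hat f=\hat Pe+w\nu$. Choose an orthonormal basis with $e_1=e$ and $\nu=ce_1+\sqrt{1-c^2}\,e_2$. The only entries of $N$ that can be nonzero are
\[
N_{11}=\hat P+cw,\qquad N_{12}=N_{21}=\tfrac12w\sqrt{1-c^2},\qquad N_{ii}=P\quad(i\ge2).
\]
Thus $\det N=P^{n-1}h\ge1$, and $N$ is positive definite. The arithmetic-geometric mean inequality gives $\tr(NJ)\ge n(\det N\det J)^{1/n}$. By (\ref{MA}) and (\ref{id}),
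\begin{equation}\label{Y2}
\frac{\rho u\eta}{|T|}\tr(NJ)\ge n\sigma(\det N)^{1/n}\big(\gamma^pu^{p^*}+\eta^q\big)
\ge u^{p^*}G(T)+(p-1)\eta^q\Lambda(P,h).
\end{equation}
We insert (\ref{Y1}) and (\ref{Y2}) in (\ref{Y}). Since $(p-1)q=p$ and $(p-1)\e=1$, we obtain (\ref{pw}).
\fin

To integrate (\ref{pw}) we use the following theorem of Brenier and Caffarelli \cite{Br,Ca}; see also \cite[Theorem 4.14]{V}. Let $f_0$ and $f_1$ be H\"older continuous functions on open balls $B$ and $B'$, bounded above and below by positive constants and with equal integrals. Then there is a convex function $\varphi\in C^2(B)$ whose gradient maps $B$ into $\overline{B'}$, pushes $f_0\,dx$ forward to $f_1\,dy$, and satisfies $f_1(\nabla\varphi)\det\nabla^2\varphi=f_0$.

\begin{lemma}\label{int}
Suppose that an admissible pair exists. Then there are $b_0,C_1>0$, depending only on $n$, $p$ and the pair, such that the following holds. If $0\le b\le b_0$ and $\Delta d\le c_0$ in $\Om$ for some $c_0\ge0$, then for all $u\in C_0^\infty(\Om)$,
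\begin{equation}\label{gen}
\int_\Om|\nabla u|^pdx-\int_\Om\Big[H\Big(1+\frac{5p}6\,b(d)\Big)-C_1c_0D\Big]\frac{|u|^p}{D^p}dx\ge S_{n,p}\|u\|_{L^{p^*}}^p .
\end{equation}
\end{lemma}

{\em Proof:} We first fix $b_0$. By (A2) there is $t_*\ge1$ such that $\rho(\dot a-c\dot P)\ge\frac56t$ for $t\ge t_*$. For $t\le t_*$ we have $E\ge\kappa t_*^{-q}t^q$ and $t^\e|\dot a-c\dot P|\le2Ct^q$. Hence, if $b_0$ is small, the square bracket in (\ref{pw}) is at least $\frac{5p}6b(d)t^q$ for all $t$ and $c$. By (\ref{id}), estimate (\ref{pw}) then implies
\begin{equation}\label{pw2}
|\nabla u|^p+Y\ge u^{p^*}G(T)+H\Big(1+\frac{5p}6\,b(d)\Big)\frac{u^p}{D^p}.
\end{equation}

Let $u\not\equiv0$. We replace $u$ by $|u|$, extend it by zero, and take an open ball $B\subset\R^n$ containing its support. For small $\delta>0$ we multiply $u$ by a constant so that
$\int u^{p^*}dx=\int U^{p^*}dy-2\delta|B|$. Let $B'$ be the ball centered at the origin for which $\int_{B'}U^{p^*}dy=\int_B(u^{p^*}+\delta)dx$. Let $T=\nabla\varphi$ be the map that transports $u^{p^*}+\delta$ on $B$ to $U^{p^*}$ on $B'$. It is bounded and satisfies (\ref{MA}). As $\nabla^2\varphi$ is positive definite, $T$ is injective, so there is $x_0\in B$ with $T\ne0$ in $B\setminus\{x_0\}$. Thus (\ref{pw2}) holds almost everywhere in $V=\{u>0\}\setminus\{x_0\}$.

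Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. The functions $\psi_k=\zeta(ku)\zeta(k|x-x_0|)$ have compact support in $V$ and tend to $1$ there. Moreover $\int u^p|\nabla\psi_k|dx=O(k^{1-p}+k^{1-n})$. We have
\[
\int\psi_kY\,dx=-\int\rho u\eta\,(Pe-a\nu)\cdot\nabla\psi_k\,dx-\int\nabla d\cdot\nabla(\psi_k\rho u\eta a)\,dx .
\]
By (A2), $u\eta(P+a)\le u\eta(1+2Ct)$. This is bounded by a constant times $u^p$, because $T$ is bounded, $s>p$, and $D$ is bounded away from zero on the support of $u$. So the first term tends to zero. The function $\psi_k\rho u\eta a$ is nonnegative, Lipschitz and compactly supported in $\Om$. Since $\Delta d\le c_0$ and $a\le Ct$, the second term is at most $C_1c_0\int u^pD^{1-p}dx$.

We multiply (\ref{pw2}) by $\psi_k$, integrate, and let $k\to\infty$. It follows that the left hand side of (\ref{gen}) is at least $\int u^{p^*}G(T)dx$. For every $L>0$, the transport property gives
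\[
\int u^{p^*}G(T)\,dx\ge\int_{B'}\min\{G,L\}\,U^{p^*}dy-L\delta|B| .
\]
As $\delta\to0$, the ball $B'$ exhausts $\R^n$ and $\|u\|_{L^{p^*}}\to\|U\|_{L^{p^*}}$. Letting then $L\to\infty$ and using (\ref{GU}), we arrive at (\ref{gen}).
\fin

We can now complete the reduction.

\begin{theorem}\label{red}
Let $2<p<n$ and suppose that an admissible pair exists. Then statements (i) and (ii) of Theorem \ref{main} hold for these $n$ and $p$.
\end{theorem}

{\em Proof:} Statement (i) is (\ref{gen}) with $b=0$ and $c_0=0$. For (ii) we may assume by scaling that $c_0=1$, and we take $b(\tau)=\min\{\sqrt\tau,b_0\}$. For small $d$ we have $D=d(1+\frac23\sqrt d)$. The weight that multiplies $|u|^p$ in (\ref{gen}) is then
\[
\frac H{d^p}\Big(1+\frac p6\sqrt d+O(d)\Big).
\]
It is therefore at least $Hd^{-p}$ for $d\le d_0=d_0(n,p)$. For $d\ge d_0$ it is at least $-C_1d_0^{1-p}$. So (\ref{HSM}) holds with $M=Hd_0^{-p}+C_1d_0^{1-p}$.
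\fin

\section{Hardy--Sobolev inequalities}

We construct admissible pairs separately on $[1,\infty)$ and on $(0,1]$. Three elementary estimates will be used:
\begin{align}
h&\ge\hat P-w\qquad\mbox{if }0\le w\le2P,\label{hw}\\
\Lambda(P,h)&\ge1+\log P+\sigma\e\log h,\label{L1}\\
\Lambda(P,h)&\ge P-\sigma\e\Big(P\log\frac Ph-P+1\Big).\label{L2}
\end{align}
The first follows from $1-c^2\le2(1+c)$. The other two follow from $z\ge1+\log z$, with $z=(P^{n-1}h)^{1/n}$ and $z=(h/P)^{1/n}$ respectively.

We first treat $t\ge1$, where the Hardy field dominates. We write $m=\sigma\e^2=\frac\e{n-1}$.

\begin{lemma}\label{outer}
Let $0<\chi\le1/q$ and $\bar\chi=(1+\sigma\e)\chi$. On $[1,\infty)$ let
\[
X=\frac t\rho+\chi t^{-\e},\qquad a=X-P,
\]
where $P$ is such that $a(1)\ge0$, $P(t)=o(t)$ as $t\to\infty$, and
\begin{equation}\label{o1}
\hat P\ge1,\qquad\dot P\ge mP>0,\qquad\tilde P^2\le\hat P\,(t+\bar\chi t^{-\e}),
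\end{equation}
\begin{equation}\label{o2}
\Lambda(P(1),q\chi)>\max\big\{1,\ q^2\chi+\tfrac12q\e\bar\chi^2\big\}.
\end{equation}
Then {\rm(A1)--(A3)} hold for $t\ge1$.
\end{lemma}

{\em Proof:} We have $\hat X=q\chi t^{-\e}$ and $\tilde X=t+\bar\chi t^{-\e}$. Hence $w=\hat P-\hat X$ lies in $[0,P]$. It follows that $a/t$ is nondecreasing, so $a\ge0$, and that $h\ge\hat X$ by (\ref{hw}). Since $\dot P\ge mP$, the function $P^{n-1}\hat X$ is nondecreasing. Therefore $\Lambda(P,h)\ge\Lambda(P(1),q\chi)>1$, which gives (A1). Condition (A2) follows from $0\le\dot P\le P=o(t)$.

The last inequality in (\ref{o1}) gives
$\tilde P\tilde a=\tilde P\tilde X-\tilde P^2\ge(\tilde P-\hat P)\tilde X=\rho\dot P\tilde X$.
Now $R^2=\tilde X^2-2(1+c)\tilde P\tilde a$, the function $z^{q/2}$ is concave, and $\tilde X\ge t$. Thus
\[
R^q\le\tilde X^q-q(1+c)\tilde X^{\e-1}\tilde P\tilde a\le\tilde X^q-q(1+c)\rho\,t^\e\dot P .
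\]
We insert this in (\ref{E}) and use $\rho\dot X=\tilde X-\hat X$ to get
\[
E\ge\Lambda(P(1),q\chi)-qt^\e\hat X-\big[\tilde X^q-t^q-qt^\e(\tilde X-t)\big].
\]
Here $qt^\e\hat X=q^2\chi$, and by Taylor's formula the bracket is at most $\frac12q\e\bar\chi^2$. So (A3) follows from (\ref{o2}).
\fin

\noindent{\bf Remark.} For $P=P(1)t^m$ the last inequality in (\ref{o1}) reads
$(1-\sigma m)^2P(1)\le(1-m)(t^{1-m}+\bar\chi t^{-\e-m})$. Since $\bar\chi\le1$, the right hand side is nondecreasing on $[1,\infty)$ if $\e+2m\le1$. For this choice of $P$, therefore, (\ref{o1}) follows from
\begin{equation}\label{o3}
(1-m)P(1)\ge1,\qquad\e+2m\le1,\qquad(1-\sigma m)^2P(1)\le(1-m)(1+\bar\chi).
\end{equation}

On $(0,1]$ we take $P$ linear, and we choose $a$ so that the terms linear in $c$ cancel to leading order. We shall use a simple comparison principle: if $\tilde v\ge0$ on $(0,1]$ and $v(1)\ge0$, then $v\ge0$ on $(0,1]$. Indeed, $t^{-1/\sigma}v$ is then nonincreasing. From now on we write
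\[
r=t^\e .
\]

\begin{lemma}\label{inner}
Let $\lambda\ge\frac12$, $\theta=\rho\lambda$ and $\omega\ge\frac\e2$. On $(0,1]$ define $w$, $P$ and $a$ by
\[
\tilde w=\e\theta t^q,\quad w(1)=\omega,\qquad P=1+\lambda t,\qquad a=\frac{\theta t^q+\sigma w}\rho .
\]
Then $\dot a-a=w\ge\frac\e2t^q$, and
\begin{equation}\label{match}
P(1)+a(1)=\frac1\rho+\chi,\qquad\mbox{where}\quad\chi=2\lambda-\frac{1-\omega}\gamma .
\end{equation}
Wherever $w<1$, we have $h\ge1-w$ and
\begin{equation}\label{i1}
E\ge\Lambda(P,1-w)-1+qrw-t\Big[q\theta(1-r^2)+\e r+\tfrac12q(1+3\e)\theta^2t\Big].
\end{equation}
\end{lemma}

{\em Proof:} Direct calculation gives $\dot a-a=w$ and (\ref{match}), as well as
\[
\hat P=1,\qquad\tilde P=1+\theta t,\qquad\tilde a=\theta t^q,\qquad\rho\dot a=\theta t^q+w .
\]
Since $\theta\ge\frac12(1-q\sigma)$, comparison yields $w\ge\frac\e2t^q$. The bound on $h$ is (\ref{hw}). By the concavity of $z^{q/2}$ and Taylor's formula,
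\[
R^q\le\tilde P^q-qc\tilde P^\e\tilde a+\tfrac q2\tilde P^{\e-1}\tilde a^2
\le1+q\theta t-qc\theta t^q+\tfrac q2(\e+2\e+1)\theta^2t^2 .
\]
On the other hand $q\rho t^\e(\dot a-c\dot P)=q\theta r^2t+qrw-qc\theta t^q$. The terms containing $c$ cancel, and (\ref{i1}) follows.
\fin

By (\ref{match}), the pairs of the two lemmas join continuously at $t=1$ when they have the same $\chi$ and the same $P(1)$. It remains to choose the parameters. The hypothesis $p\ge\sqrt n+1$ can be written in either of the equivalent forms
\begin{equation}\label{hyp}
\e^2\le\frac1n,\qquad\qquad\sigma(1-\e^2)\ge\e .
\end{equation}

\begin{lemma}\label{small}
If $p\ge\sqrt n+1$ and $\sigma\le\frac12$, then an admissible pair exists.
\end{lemma}

{\em Proof:} By (\ref{hyp}), $\e\le\sigma\le\frac12$. We take $\lambda=\frac12$ and $\omega=\sigma$, so that $\chi=\rho$.

{\em The range $t\ge1$.} Let $P=\frac32t^m$. We have $q\chi\le1-\e^2$ and $m\le\frac18$, and the first two inequalities in (\ref{o3}) hold. For the third we note that
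\[
1+\bar\chi\ge\tfrac32+\tfrac12(1-2\sigma)+m,\qquad(1-\sigma m)^2=(1-m)+m(1-2\sigma)+\sigma^2m^2 .
\]
Hence
\[
(1-m)(1+\bar\chi)-\tfrac32(1-\sigma m)^2\ge(1-2\sigma)\big(\tfrac12-2m\big)+m\big(1-m-\tfrac32\sigma^2m\big)\ge0 .
\]
Next, $\bar\chi\le1-\sigma(1-\e)\le1/q$ by (\ref{hyp}), so that
\[
q^2\chi+\tfrac12q\e\bar\chi^2\le(1+\e)^2(1-\e)+\frac\e{2q}\le\frac{32}{27}+\frac16<1.36 .
\]
From (\ref{L2}) and $\log q\ge0.8\e$ we get
\[
\Lambda\big(\tfrac32,q\chi\big)\ge\Lambda\big(\tfrac32,\tfrac q2\big)\ge\tfrac32-\tfrac\e2(1.15-1.2\e)>1.36 .
\]
This proves (\ref{o2}), and Lemma \ref{outer} applies.

{\em The range $t\le1$.} Comparison gives $w\le\sigma t\le t/2$. This implies (A2). It also implies (A1), since $(1+\frac t2)^2(1-\frac t2)\ge1$. We have
\[
P\log P-P+1\le\frac{t^2}8,\qquad P\log\frac1{1-w}\le\Big(1+\frac t2\Big)(1+0.8w)\,w\le(1+1.1r)\,w .
\]
Put $g=1-q\rho=q\sigma-\e$. By (\ref{hyp}), $g\ge q\sigma\e$. Moreover $\rho(1+3\e)\le(1-\e)(1+3\e)\le\frac43$, and therefore
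\[
q\rho^2(1+3\e)+\sigma\e\le\tfrac43(1-\sigma\e)+\sigma\e\le\tfrac43 .
\]
Using these facts in (\ref{L2}) and (\ref{i1}) we obtain
\[
\frac{2E}t\ge g-2\e r+q\rho r^2-\frac t3+\frac{2w}t\,\ell,\qquad\ell=(1+0.4\e)r-\sigma\e .
\]
Note that $t=r^{1/\e}\le r^2$.

If $\ell\le0$ we use $w\le\sigma t$ and $\sigma\ge\e$. They give $2E/t\ge g-2\sigma^2\e\ge\sigma\e^2$.

If $\ell\ge0$ we use $2w/t\ge\e r$, which gives
\begin{equation}\label{s1}
\frac{2E}t\ge g-\Big(2+\frac\e2\Big)\e r+(q\rho+\e+0.4\e^2)r^2-\frac t3 .
\end{equation}
For $r\ge3\e$, since $g\ge gr^2$ and $g+q\rho=1$, the right hand side is at least $\frac56\e r^2\ge\e^3$. For $r\le3\e$ we have $t\le3\e r^2$, because $t\le r^3$ when $\e\le\frac13$. The right hand side of (\ref{s1}) is then at least
\[
g-2\Big(1+\frac\e4\Big)\e r+(q\rho+0.4\e^2)r^2 .
\]
This quadratic has a positive minimum. Indeed, $g\ge q\sigma\e$ and $\sigma\rho\ge\e(1-\e)$ give
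\[
g\,(q\rho+0.4\e^2)\ge\e^2\big(q^2(1-\e)+0.4q\e^2\big)=\e^2(1+\e-0.6q\e^2)\ge\e^2(1+0.55\e)>\e^2\Big(1+\frac\e4\Big)^2 .
\]
In all cases $E/t$ is bounded below by a positive constant, and (A3) follows.
\fin

\begin{lemma}\label{large}
If $\sqrt n+1\le p<n$ and $\sigma\ge\frac12$, then an admissible pair exists.
\end{lemma}

{\em Proof:} We take
\[
\lambda=\frac1{4\rho},\qquad\theta=\frac14,\qquad\chi=\frac9{16}\Big(1-\frac1n\Big),\qquad\omega=\frac12+\gamma\Big(\chi-\frac12\Big).
\]
These values satisfy (\ref{match}), and $\bar\chi=\frac9{16}$. Since $\gamma\le1$ and $\e\le1/\sqrt3$, we have $\frac\e2\le\frac38\le\omega\le\frac9{16}$ and $\frac9{16}\le q\chi\le1$.

{\em The range $t\ge1$.} Let
\[
P=1+\frac t{4\rho}\quad(1\le t\le4),\qquad P=\Big(1+\frac1\rho\Big)\Big(\frac t4\Big)^{\frac1{1+\rho}}\quad(t\ge4).
\]
Then $\dot P/P\ge\frac13\ge m$. On $[1,4)$ we have $\hat P=1$ and $\tilde P^2=t+(1-\frac t4)^2$. The function $t^\e(1-\frac t4)^2$ equals $\frac9{16}$ at $t=1$, and it decreases on $[1,4]$ because $\e\le\frac23$. For $t\ge4$ we have $\hat P=(t/4)^{1/(1+\rho)}\in[1,t/4]$ and $\tilde P=2\hat P$. Thus (\ref{o1}) holds. By (\ref{hyp}) and $q\e\le1$,
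\[
q^2\chi+\tfrac12q\e\bar\chi^2\le\frac9{16}(1+\e)^3(1-\e)+\frac{81}{512}\le\frac{243}{256}+\frac{81}{512}<1.11 .
\]
By (\ref{L1}), $\Lambda(P(1),q\chi)\ge\Lambda(\frac32,\frac9{16})\ge1+\log\frac98>1.11$. So Lemma \ref{outer} applies.

{\em The range $t\le1$.} Since $1-q\sigma=q\rho-\e$, comparison gives $w\le\frac{13}{16}t-\frac14t^q$. As $t\le r^{3/2}$ and $\sqrt r\,(13-4r)\le9$ on $[0,1]$, this implies $w\le\frac9{16}r$. If $\e\lambda\le\frac9{16}$, comparison also gives $w\le\frac9{16}t$. Hence
\begin{equation}\label{W}
w\le Wt,\qquad\mbox{where }W=\tfrac9{16}\mbox{ if }\e\lambda\le\tfrac9{16},\mbox{ and }W=\tfrac{13}{16}\mbox{ otherwise.}
\end{equation}
In particular (A2) holds. The function $-z^{-1}\log(1-z)$ is convex, tends to $1$ at $z=0$, and is less than $1.47$ at $z=\frac9{16}$. Therefore
\begin{equation}\label{lw}
-\log(1-w)\le(1+0.47r)\,w\le1.2\,t .
\end{equation}
We have $\lambda\ge\frac12$ for all $n$, and $\lambda\ge1.86$ for $n=3$. So $(n-1)\log P\ge(n-1)\,t\log(1+\lambda)\ge1.2\,t$, and (A1) follows.

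We turn to (A3). The function $\log\frac{1+\lambda t}{1+t/2}$ is concave, and hence
\[
\log P\ge\mu t-\frac{t^2}8,\qquad\mu=\frac12+\log\frac{2(1+\lambda)}3 .
\]
Combining this with (\ref{L1}), (\ref{i1}) and (\ref{lw}) we get
\[
\frac Et\ge\mu-\frac q4-\e r+\frac q4r^2-Kt+\frac wt\,\ell,
\]
where $K=\frac18+\frac{q(1+3\e)}{32}\le0.26$ and $\ell=(1+\frac\e2)r-\frac1{n-1}$. For $n\ge4$ we have $t\le r^2$, and we set $g=\mu-\frac q4$. For $n=3$ we use $t\le r\le r^2+\frac14$, and we set $g=\mu-\frac q4-0.065$. In both cases
\begin{equation}\label{l1}
\frac Et\ge g-\e r+\frac{3+4\e-3\e^2}{32}\,r^2+\frac wt\,\ell .
\end{equation}
We also put $g_0=\frac{8\e^2}{3+20\e}\big(1+\frac1{2n-2}\big)^2$, which is increasing in $\e$. From $p\ge\sqrt n+1$ and $\lambda=\frac{n-1}{4(n-p)}\ge\frac12$ we obtain the following bounds:
\[
\begin{array}{c|cccc}
&n=3&n=4&n=5&n\ge6\\ \hline
\e\le&0.578&0.5&0.448&0.409\\
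\lambda\ge&1.86&0.75&0.566&0.5\\
g\ge&0.68&0.279&0.18&0.147\\
g_0\le&0.29&0.21&0.17&0.145
\end{array}
\]

Suppose that $\ell\le0$. Since $W(1+\frac\e2)\ge\e$, estimates (\ref{W}) and (\ref{l1}) give $E/t\ge g-\frac W{n-1}$. For $W=\frac9{16}$ this is positive by the table. If $W=\frac{13}{16}$, then either $n=3$, or $\e\le\frac12$ and $\lambda>\frac98$. In both cases $g\ge0.47>\frac{13}{32}$, so it is again positive.

Suppose that $\ell\ge0$. Then $w/t\ge\e r/2$ and (\ref{l1}) give
\[
\frac Et\ge g-\e\Big(1+\frac1{2n-2}\Big)r+\frac{3+20\e}{32}\,r^2\ge g-g_0>0 .
\]
This proves (A3).
\fin

{\em Proof of Theorem \ref{main}:} Lemmas \ref{small} and \ref{large} provide an admissible pair whenever $\sqrt n+1\le p<n$. We conclude by Theorem \ref{red}.
\fin

\section{Extension to exponents near $\sqrt n$}

When $p^2$ is close to $n$, a linear function $P$ no longer works for small $t$. We replace $P-1$ there by a multiple of $t^q$. The leading term that this produces in $E$ is proportional to $p^2-n$.

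\begin{lemma}\label{near}
There is an absolute constant $n_0$ such that an admissible pair exists whenever $n\ge n_0$, $p\le\sqrt n+1$ and $p^2\ge n+2^{-\sqrt n/5}$.
\end{lemma}

{\em Proof:} In this range $\e=O(1/p)$ and $\sigma=O(1/p)$. Here and below, $C$ and the constants implied by $O(\cdot)$ are absolute. We shall first fix a small absolute constant $\lambda\in(0,\frac14)$ and then take $p$ large.

For $t\le1$ let $P=1+\beta$ and $a=\alpha r\beta$, where
\[
\beta=\lambda\,r^{3p/4}\min\{1,2r\}^{p/4},\qquad\alpha=\frac{q^2\rho}{q-\sigma(1+3\e)}=1+O(1/p).
\]
Since $r^p=t^q$, we have $\dot\beta=j\beta$ and $\dot a=(j+\e)a$, with $j=q$ for $r<\frac12$ and $j=\frac34q$ for $r\ge\frac12$. Condition (A2) clearly holds on $(0,1]$. The functions $\hat\beta$, $\tilde\beta$, $\tilde a$ and $w$ are all $O(\beta)$, and $\beta\le\lambda$. For small $\lambda$, Taylor's formula gives
\begin{align*}
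\log P+\sigma\e\log h&=\beta+\sigma\e(\hat\beta+cw)+O(\beta^2),\\
R^q&=1+q(\tilde\beta-c\tilde a)+O(\beta^2).
\end{align*}
The first expression is positive if $\lambda$ is small and $p$ is large, which proves (A1). Inserting both expansions in (\ref{E}) and using (\ref{L1}), we find
\begin{equation}\label{n1}
\frac E\beta\ge\sigma j-\e\rho+q\rho(j+\e)\alpha r^2
+cr\Big[\alpha\big(q-\sigma(j+2\e)\big)-q\rho j\Big]-\frac{\e t^q}\beta-C\beta .
\end{equation}

Let $r\ge\frac12$. Then $j=\frac34+O(1/p)$ and $t^q\le\beta/\lambda$, so that
\[
\frac E\beta\ge\frac34r^2-\frac14r-C\lambda-\frac C{\lambda p}\ge\frac1{16}-C\lambda-\frac C{\lambda p}.
\]
We fix $\lambda$ so small that also $C\lambda\le\frac1{32}$. The right hand side is then positive for large $p$.

Let $r<\frac12$. Then $j=q$, and the square bracket in (\ref{n1}) vanishes by the choice of $\alpha$. Moreover
\[
\sigma q-\e\rho=\e\,\frac{p^2-n}{n-1}\ge\e\,p^{-2}2^{-p/5},\qquad\beta=\lambda2^{p/4}t^q\le2^{-3p/4}.
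\]
Hence
\[
\frac E\beta\ge\e\,p^{-2}2^{-p/5}-\e\lambda^{-1}2^{-p/4}-C2^{-3p/4},
\]
which is positive for large $p$. Since $\beta\ge\lambda t^q$, condition (A3) holds on $(0,1]$.

For $t\ge1$ we use Lemma \ref{outer} with $P=(1+\lambda)t^m$ and
\[
\chi=P(1)+a(1)-\frac1\rho=\lambda(1+\alpha)-\frac1\gamma .
\]
As $p\to\infty$ we have $\chi\to2\lambda$, $\bar\chi\to2\lambda$, $m\to0$ and $\Lambda(1+\lambda,q\chi)\to1+\lambda$, uniformly in our range of $n$. So $0<q\chi\le1$, (\ref{o2}) and (\ref{o3}) all hold for large $p$.
\fin

{\em Proof of Theorem \ref{range}:} Part (i) follows from Theorem \ref{main} if $p\ge\sqrt n+1$, and from Lemma \ref{near} and Theorem \ref{red} otherwise.

For part (ii), let first $1<p\le\sqrt n$. We keep the definitions of $H$, $\gamma$ and $U$; now $\gamma\ge p$. For large $L$ let $U_L\le L^{-\gamma}$ be the value of $U$ on $\partial B_L$, and put $u_L=(U-U_L)_+$. The function $U^{p^*-1}$ is integrable, so
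\[
\int u_L^{p^*}dx\ge\int U^{p^*}dx-p^*L^{-\gamma}\int U^{p^*-1}dx .
\]
As $|\nabla u_L|\le|\nabla U|$, we obtain
\[
\int|\nabla u_L|^pdx-\frac H{(2L)^p}\int u_L^p\,dx-S_{n,p}\|u_L\|_{L^{p^*}}^p\le C(n,p)L^{-\gamma}-\frac H{(2L)^p}\int u_L^p\,dx .
\]
The right hand side is negative for large $L$. This is clear if $\gamma>p$. If $\gamma=p$, then $U^p$ decays like $|x|^{-n}$ and $\int u_L^p\,dx\to\infty$. By scaling and approximation there is $v\in C_0^\infty(B_1)$ such that
\begin{equation}\label{fail}
\int|\nabla v|^pdx-\frac H{2^p}\int|v|^pdx<S_{n,p}\|v\|_{L^{p^*}}^p .
\end{equation}
Both sides are continuous in $p$. Hence the function $v$ found for $p=\sqrt n$ satisfies (\ref{fail}) also for $n\le p^2\le n+\tau_n$, with some $\tau_n>0$.

Finally, (\ref{HS}) is invariant under translations and dilations, so in any domain we may assume that $0\in\Om$ and $d(0)=1$. Then $B_1\subset\Om$ and $d\le2$ in $B_1$. By (\ref{fail}), the function $v$ violates (\ref{HS}).
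\fin

\end{document}
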